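\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title{Gr\"unbaum's Inequality for Polyhedral Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a simplicial complex embedded in $\RR^{2k}$, the number of $k$-faces
is at most a constant times the number of $(k-1)$-faces. We prove such
an inequality for topologically embedded complexes with cells of
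arbitrary shape, the constant depending only on $k$ and on the number
of vertices of a cell. For complexes in the boundary of a convex
polytope we obtain the sharp constant $k+2$ with no restriction on the
cells.
\end{abstract}

\maketitle

\addtocounter{section}{-1}

\section{Introduction}

Let $K$ be a finite cell complex, and write $f_i$ for the number of its
$i$-dimensional cells. A planar graph satisfies $f_1\leq 3f_0$. The
conjecture of Gr\"unbaum \cite{G}, made precise by Kalai and Sarkaria,
says that a simplicial complex embedded in $\RR^{2k}$ satisfies
\[ f_k\leq (k+2)f_{k-1}. \]
For subcomplexes of simplicial polytopes this follows from the Hard
Lefschetz theorem (see \cite{Ka1}). K.~Adiprasito \cite{A} proved it for
piecewise linear embeddings. Adiprasito and J.~Hakavuori \cite{AH}
recently extended it to {\em almost embeddings}, that is, to continuous
maps under which disjoint cells have disjoint images.

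G.~Kalai has asked what remains true when the cells are not simplices
(see \cite{Ka2}). By a {\em polyhedral complex} we mean a finite regular
CW complex in which the intersection of two closed cells is a closed
cell or empty. Some condition on intersections is needed already for
graphs, to exclude multiple edges. The question does not reduce to the
simplicial one by triangulating. If we cut a square along a diagonal,
we gain one $2$-face and one edge, so the inequality $f_2\leq 4f_1$ for
the triangulation says nothing about the number of squares.

We give two answers. The first one concerns the convex case.

\begin{theorem}[Convex case]\label{thm-convex}
Let $P$ be a convex polytope of dimension $d$, and let $1\leq k<d\leq
2k+1$. Then every subcomplex $K$ of the boundary of $P$ satisfies
\[ f_k(K)\leq (d+1-k)\,f_{k-1}(K). \]
\end{theorem}

For $d=2k+1$ the constant is $k+2$, and cyclic polytopes show that it
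cannot be lowered. The theorem applies to subcomplexes of regular
subdivisions in $\RR^{2k}$, for example to Delaunay complexes of points
in any special position. Its proof is a short application of K.~Karu's
Hard Lefschetz theorem \cite{K}. For rational polytopes the vanishing
statement behind it is close to results of H.~Kim and S.~Venkatesh on
the Ishida complex \cite{KV}. Other inequalities between face numbers
of general polytopes were found by J.~Hinman \cite{H}.

Our main theorem needs neither convexity nor linearity.

\begin{theorem}[Topological case]\label{thm-top}
Let $K$ be a polyhedral complex that has an almost embedding in
$\RR^{2k}$, $k\geq 1$. Then for every $s$ the number of $k$-cells of $K$
with at most $s$ vertices is at most
\[ 16^{(k+2)s} f_{k-1}(K). \]
\end{theorem}

In dimension four there is a consequence in which the size of the cells
does not appear.

\begin{corollary}\label{cor-sphere}
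There is a constant $C$ such that every polyhedral complex homeomorphic
to the $4$-sphere has at most $Cf_1$ cells in total.
\end{corollary}

These results fall short of a complete answer to Kalai's question. We
do not know whether the constant in Theorem~\ref{thm-top} can be made
independent of $s$, as it is in Theorem~\ref{thm-convex}. For simplicial
complexes our constant is much worse than the known one.

An abstract polyhedral complex need not come from a fan, so it has no
intersection cohomology to work with. We prove instead that a complex
with many $k$-cells contains the $k$-skeleton of a large simplex as a
homological minor (Theorem~\ref{thm-minor}). For graphs this goes back
to W.~Mader \cite{Ma}. Homological minors, and the plan of using them
for Gr\"unbaum's problem, are due to U.~Wagner \cite{W}. To find the
minor, we regard the homology below degree $k$ of an induced subcomplex
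as a function of its vertex set. This function is small, since there
are few cells of dimension less than $k$. We differentiate it $k+1$
times along a flag of cells, and show that for some flag the homology of
the derivative is killed by adding random vertices. This lets us build
the minor one simplex at a time.

\section{Polyhedral complexes}

Cells are always closed, and we count the empty set as a cell of
dimension $-1$. The vertex set of a cell $x$ is $V(x)$, and that of the
whole complex $K$ is $V$. We say that $y$ {\em covers} $x$ if $x$ is a
facet of $y$.

\subsection{Cells and their vertices}

\begin{lemma}\label{lem-cells}
Let $K$ be a polyhedral complex.
\begin{enumerate}
\item[(a)] If $V(y)\subset V(x)$, then $y\subset x$.
\item[(b)] Let $x'$ cover $x$. A cell that contains $x$ and a vertex in
$V(x')-V(x)$ contains $x'$.
\item[(c)] As $x'$ runs over the covers of $x$, the sets $V(x')-V(x)$
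are nonempty and pairwise disjoint.
\end{enumerate}
\end{lemma}

{\bf Proof.} We first show by induction on $\dim y$ that a facet $z$ of
$y$ misses a vertex of $y$. This is clear if $y$ is a vertex. Otherwise
let $z'$ be another facet. Then $z\cap z'$ is a proper face of $z'$, so
it misses a vertex of $z'$, and this vertex is not in $z$.

In (a) the cell $x\cap y$ is a face of $y$ containing all its vertices,
hence it equals $y$. In (b) the intersection of the given cell with $x'$
is a face of $x'$ strictly larger than $x$, hence it equals $x'$. Part
(c) follows from the first paragraph and (b). \qed

\subsection{Homological minors}

For $U\subset V$ let $K[U]$ be the subcomplex of cells with all vertices
in $U$, and let $C(U)$ be its augmented cellular chain complex over
$\FF_2$. Thus the boundary of a cell is the sum of its facets, and
$C(\emptyset)$ is spanned by the empty cell $e$.

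\begin{definition}
A {\em $(k,t)$-minor} of $K$ consists of chains $\phi(S)\in
C_{|S|-1}(V)$, one for each $S\subset\{1,\ldots,t\}$ with $|S|\leq k+1$,
such that
\begin{enumerate}
\item $\phi(\emptyset)=e$, and $\partial\phi(S)=\sum_{i\in S}\phi(S-i)$;
\item if $S\cap S'=\emptyset$, then every cell in $\phi(S)$ is disjoint
from every cell in $\phi(S')$.
\end{enumerate}
\end{definition}

We use the homological form of the van Kampen--Flores theorem
\cite{W,GPPTW}. It says that there is no chain map over $\FF_2$, from
the $k$-skeleton of the simplex with $2k+3$ vertices to the singular
chains of $\RR^{2k}$, that sends every vertex to an odd number of points
and sends disjoint simplices to chains with disjoint supports.

\begin{lemma}\label{lem-vk}
A polyhedral complex with a $(k,2k+3)$-minor has no almost embedding in
$\RR^{2k}$.
\end{lemma}

{\bf Proof.} Barycentric subdivision gives a chain map from cellular to
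singular chains of $K$ that sends each cell to a chain supported on that
cell. Compose $\phi$ with it and with an almost embedding. The chain
$\phi(\{i\})$ has an odd number of vertices because its boundary is $e$.
So the result would be a chain map of the forbidden kind. \qed

\section{Weights on the faces of a polytope}

In this section we prove Theorem~\ref{thm-convex}. The later sections do
not depend on it.

\subsection{The fan of a polytope}

Let $P\subset\RR^d$ contain the origin in its interior. Let $\Sigma$ be
the fan over the proper faces of $P$, and let $l$ be the conewise linear
function equal to $1$ on the boundary of $P$. It is strictly convex. The
map $v\mapsto(v,l(v))$ identifies the cones of $\Sigma$ with the proper
faces of a convex cone in the Euclidean space $W=\RR^{d+1}$. From now on
we regard them as cones in $W$. Then $W^*$ is spanned by $l$ and the
linear functions on $\RR^d$. The $k$-faces of $P$ correspond to the cones
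of dimension
\[ r=k+1\geq 2. \]

Fix a simplicial subdivision $\Sigma_0$ of $\Sigma$ and a generator $v$
of each of its rays. Let $x_v$ be the conewise linear function on
$\Sigma_0$ that is $1$ at $v$ and $0$ at the other generators. For
$\delta\in\Sigma_0$, let $x_\delta$ be the product of the $x_v$ over the
generators of $\delta$, and let $\vol(\delta)$ be the volume of the
parallelepiped that they span.

We write $\cA$ for the sheaf of conewise polynomial functions on
$\Sigma_0$, and $\cL$ for the equivariant intersection cohomology sheaf
of $\Sigma$. Linear functions have degree $1$ here. The space $IH$ is
the space of sections modulo the ideal generated by the linear functions
on $\RR^d$. We need the following facts.
\begin{enumerate}
\item The sheaf $\cL$ is flabby. It is a direct summand of the
push-forward of $\cA$, as a module over the conewise polynomial
functions on $\Sigma$ \cite{BBFK,BL}. We thus view its sections as
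conewise polynomial functions on $\Sigma_0$.
\item Let $\sigma\in\Sigma$ have dimension $r$, and let $\Delta$ be the
fan of faces of $\sigma$ or its subdivision in $\Sigma_0$. Then $\dim
IH^r(\Delta,\partial\Delta)=1$, by Poincar\'e duality \cite{BBFK}.
\item If a conewise polynomial function $f$ on the subdivision of
$\sigma$ vanishes on $\partial\sigma$, then
\[ \langle f\rangle_\sigma=\sum_{\delta\subset\sigma,\ \dim\delta=r}
\frac{f_\delta}{\vol(\delta)\,x_\delta} \]
is a polynomial on $\Span\sigma$ \cite{B}. Here $f_\delta$ is the
polynomial that agrees with $f$ on $\delta$.
\item Multiplication with $l^{d-2j}$ is an isomorphism from
$IH^j(\Sigma)$ to $IH^{d-j}(\Sigma)$ for $j<d/2$ \cite{K}.
\end{enumerate}

\begin{lemma}\label{lem-test}
For every cone $\sigma\in\Sigma$ of dimension $r$ there is a section
$f\in\cL^r(\Sigma)$ that vanishes on $\partial\sigma$ and on all other
$r$-dimensional cones of $\Sigma$, and has $\langle f\rangle_\sigma\neq
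0$.
\end{lemma}

{\bf Proof.} Let $\hat\sigma$ be the subdivision of $\sigma$. The map
$\langle\cdot\rangle_\sigma$ commutes with multiplication by linear
functions and lowers the degree by $r$. Hence it induces a functional on
$IH^r(\hat\sigma,\partial\hat\sigma)$, which is nonzero on each
$x_\delta$. By (1) the space $IH^r(\sigma,\partial\sigma)$ is a direct
summand of this space, and by (2) the two are equal. So some
$f\in\cL^r(\sigma,\partial\sigma)$ has $\langle f\rangle_\sigma\neq0$.
Extend $f$ by zero to the $r$-skeleton of $\Sigma$, and then to all of
$\Sigma$ by flabbiness. \qed

\subsection{Balanced weights}

If $\tau$ is a facet of a cone $\sigma$, let $u_{\sigma/\tau}$ be the
unit vector in $\Span\sigma$ that is orthogonal to $\tau$ and points to
the side of $\sigma$.

\begin{definition}
Real numbers $w_\sigma$, indexed by the $r$-dimensional cones of
$\Sigma$, form a {\em balanced weight} if for every cone $\tau\in\Sigma$
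of dimension $r-1$
\[ \sum_{\sigma\supset\tau}w_\sigma u_{\sigma/\tau}=0\quad\text{in } W.\]
\end{definition}

These are the Minkowski weights of \cite{M,FS}, taken in $W$ rather than
in $\RR^d$. The next lemma is a form of the correspondence between
stresses and functionals on the face ring \cite{L}. We include a proof
because we need the formula for the functional.

\begin{lemma}\label{lem-functional}
For every balanced weight $w$ there is a linear functional $\omega$ on
$\cA^r(\Sigma_0)$ such that
\begin{enumerate}
\item[(a)] $\omega(\theta g)=0$ for all $\theta\in W^*$ and
$g\in\cA^{r-1}(\Sigma_0)$;
\item[(b)] $\omega(f)=w_\sigma\langle f\rangle_\sigma$ for $\sigma$ and
$f$ as in Lemma~\ref{lem-test}.
\end{enumerate}
\end{lemma}

{\bf Proof.} For an $r$-dimensional cone $\delta\in\Sigma_0$ put
$c_\delta=w_\sigma/\vol(\delta)$ if $\delta$ lies in an $r$-dimensional
cone $\sigma\in\Sigma$, and $c_\delta=0$ otherwise. Let
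$\tau\in\Sigma_0$ have dimension $r-1$. If $\delta$ is generated by
$\tau$ and a further generator $v_\delta$, then $v_\delta/\vol(\delta)$
is congruent to $u_{\delta/\tau}/\vol(\tau)$ modulo $\Span\tau$. It
follows that
\begin{equation}\label{eq-bal}
\sum_{\delta\supset\tau}c_\delta v_\delta\in\Span\tau.
\end{equation}
Indeed, if $\tau$ lies in an $(r-1)$-dimensional cone of $\Sigma$, this
is the balancing condition. If $\tau$ meets the relative interior of an
$r$-dimensional cone of $\Sigma$ containing it, two opposite normals
cancel. In the remaining case all terms are zero.

Let $\eta_1,\ldots,\eta_{r-1}$ be variable elements of $W^*$. For $\tau$
as above let $D_\tau$ be the determinant of their values on the ordered
generators of $\tau$. This is an irreducible polynomial in $\eta$, and
two such polynomials are proportional only if the cones have the same
span. If $\delta$ has generators $v_1,\ldots,v_r$, put
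\[ y_\delta=\sum_{i=1}^r(-1)^{i-1}D_{\delta-v_i}\,v_i .\]
All $\eta_j$ vanish on this vector. For $f\in\cA^r(\Sigma_0)$ define
\[ \omega(f)=\sum_\delta c_\delta\,
\frac{f_\delta(y_\delta)}{x_\delta(y_\delta)},\]
where $f_\delta$ and $x_\delta$ are read as polynomials on
$\Span\delta$. The terms do not depend on the ordering of the
generators. The sum is a rational function of degree $0$ in $\eta$, with
at most simple poles along the hypersurfaces $D_\tau=0$.

We claim that it has no poles. A cone $\delta$ has at most one facet with
a given span, so it is enough to consider the terms with
$\delta\supset\tau$ for a fixed $\tau$. List $v_\delta$ first among the
generators of $\delta$. Then $x_\delta(y_\delta)=D_\tau\,
x_\tau(y_\delta)$. At a general point of $D_\tau=0$, the common kernel
of the $\eta_j$ in $\Span\tau$ is spanned by a vector $y_0$ with
$x_\tau(y_0)\neq0$. At such a point $y_\delta=\lambda(v_\delta)y_0$,
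where $\lambda$ is a linear function on $W$ that vanishes on
$\Span\tau$. The polynomials $f_\delta$ all restrict to $f_\tau$ on
$\Span\tau$. So the sum of our terms, multiplied by $D_\tau$, takes the
value
\[ \frac{f_\tau(y_0)}{x_\tau(y_0)}\sum_{\delta\supset\tau}
c_\delta\lambda(v_\delta), \]
which is zero by \eqref{eq-bal}. This proves the claim.

Hence $\omega(f)$ is a constant, and we may compute it at any $\eta$
where the denominators are nonzero. For a general $\theta\in W^*$ we can
take $\eta_1=\theta$, which gives $\omega(\theta g)=0$. Part (a) follows
by linearity in $\theta$. Part (b) is immediate from the formula. \qed

\medskip
{\bf Proof of Theorem~\ref{thm-convex}.} The assumption $d\leq 2k+1$
means that $2r>d$. By (4), multiplication with $l$ maps
$IH^{r-1}(\Sigma)$ onto $IH^r(\Sigma)$. In other words,
\[ \cL^r(\Sigma)=W^*\cdot\cL^{r-1}(\Sigma). \]
Let $w$ be a balanced weight. By Lemma~\ref{lem-functional}(a), its
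functional $\omega$ vanishes on $\cL^r(\Sigma)$. By part (b) and
Lemma~\ref{lem-test}, all $w_\sigma$ are zero.

Now consider weights supported on the $k$-faces of $K$. The balancing
conditions are nontrivial only at the $(k-1)$-faces of $K$. Each of them
is an equation in the orthogonal complement of a $k$-dimensional
subspace of $W$. We thus have $(d+1-k)f_{k-1}(K)$ linear equations in
$f_k(K)$ unknowns, with no nonzero solution. \qed

\section{Diagrams of chain complexes}

\subsection{Derivatives of a diagram}

\begin{definition}
A {\em diagram} $F$ on a finite set $V$ is a functor from the poset of
subsets of $V$ to finite dimensional chain complexes over $\FF_2$. We
write $HF(U)$ for the sum of all homology groups of $F(U)$. For
$B\subset V$, the {\em derivative} $\nabla_BF$ is the diagram on $V-B$
whose value at $U$ is the mapping cone of
\[ F(U)\longrightarrow F(U\cup B). \]
\end{definition}

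Iterated derivatives are a version of the cross-effects of Eilenberg and
Mac Lane \cite{EM}. There is a natural surjective chain map of degree
$-1$,
\begin{equation}\label{eq-proj}
\nabla_BF(U)\longrightarrow F(U),
\end{equation}
with kernel $F(U\cup B)$. Let $Z_B(U)$ and $Q_B(U)$ be the kernel and
the cokernel of $HF(U)\to HF(U\cup B)$. We get an exact sequence,
natural in $U$,
\begin{equation}\label{eq-ses}
0\longrightarrow Q_B(U)\longrightarrow H\nabla_BF(U)\longrightarrow
Z_B(U)\longrightarrow 0.
\end{equation}

\subsection{Random subsets}

Give the elements of $V$ independent labels, uniformly distributed in
$[0,1)$, and let $V_p$ be the set of elements with label less than $p$.
For $0\leq p\leq q\leq1$ define
\[ \rho_F(p,q)=\mathbb{E}\,\rank\bigl(HF(V_p)\longrightarrow
HF(V_q)\bigr). \]
The next lemma bounds the derivatives of $F$ in many directions at once.
It is in the spirit of the sampling lemma of Karger, Klein and Tarjan
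\cite{KKT}.

\begin{lemma}\label{lem-sampling}
Let $F$ be a diagram on $V$, and let $\cB$ be a family of pairwise
disjoint nonempty subsets of $V$. If $p\geq0$, $\epsilon>0$ and
$p+4\epsilon\leq 1$, then
\[ \sum_{B\in\cB}\epsilon^{|B|}\rho_{\nabla_BF}(p,p+4\epsilon)\leq
\rho_F(p,p+\epsilon)+\rho_F(p+3\epsilon,p+4\epsilon). \]
\end{lemma}

{\bf Proof.} We use the following remark twice. Suppose that $N_B$ are
subspaces of a vector space $N$, and that $\pi_B$ are linear maps defined
on $N$ with $\pi_B(N_{B'})=0$ for $B'\neq B$. Then
\begin{equation}\label{eq-lin}
\sum_B\dim\pi_B(N_B)\leq\dim N,
\end{equation}
because the image of $N$ under $\bigoplus\pi_B$ contains
$\bigoplus\pi_B(N_B)$.

Put $U_i=V_{p+i\epsilon}$ for $i=0,\ldots,4$, and define the random
numbers
\begin{align*}
z_B&=\rank\bigl(Z_B(U_0-B)\longrightarrow Z_B(U_2-B)\bigr),\\
q_B&=\rank\bigl(Q_B(U_2-B)\longrightarrow Q_B(U_4-B)\bigr).
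\end{align*}
They depend only on the labels outside $B$. By \eqref{eq-ses}, a subspace
of codimension $z_B$ in $H\nabla_BF(U_0-B)$ is mapped into
$Q_B(U_2-B)$. Hence
\begin{equation}\label{eq-split}
\rho_{\nabla_BF}(p,p+4\epsilon)\leq\mathbb{E}\,z_B+\mathbb{E}\,q_B.
\end{equation}

Fix the labels, and consider first the sets $B\in\cB$ that are contained
in $U_2-U_1$. Let $N$ be the image of $HF(U_0)$ in $HF(U_1)$, and let
$N_B\subset N$ be the image of $Z_B(U_0)$. Let $\pi_B$ be the map
$HF(U_1)\to HF(U_2-B)$. Then $\dim\pi_B(N_B)=z_B$. If $B'$ is another of
these sets, then $U_0\cup B'\subset U_2-B$, so $\pi_B(N_{B'})=0$. By
\eqref{eq-lin},
\[ \sum_{B\subset U_2-U_1}z_B\leq\rank\bigl(HF(U_0)\to HF(U_1)\bigr). \]
The event $B\subset U_2-U_1$ has probability $\epsilon^{|B|}$ and is
independent of $z_B$. Taking expectations, we get
\[ \sum_{B\in\cB}\epsilon^{|B|}\,\mathbb{E}\,z_B\leq
\rho_F(p,p+\epsilon). \]

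Next consider the sets $B\in\cB$ contained in $U_3-U_2$. Let $N$ be the
image of $HF(U_3)$ in $HF(U_4)$, and let $N_B\subset N$ be the image of
$HF(U_2\cup B)$. Let $\pi_B$ be the quotient map $HF(U_4)\to
Q_B(U_4-B)$. Then $\dim\pi_B(N_B)=q_B$. If $B'$ is another of these sets,
then $U_2\cup B'\subset U_4-B$, so again $\pi_B(N_{B'})=0$. In the same
way as before,
\[ \sum_{B\in\cB}\epsilon^{|B|}\,\mathbb{E}\,q_B\leq
\rho_F(p+3\epsilon,p+4\epsilon). \]
Together with \eqref{eq-split} this proves the lemma. \qed

\section{Derivatives along flags}

We return to a polyhedral complex $K$ with vertex set $V$. A {\em flag of
length $j$} is a sequence of cells $\bx=(x_0,x_1,\ldots,x_j)$ in which
$x_0=e$ and each cell covers the previous one. Put
$B_i=V(x_i)-V(x_{i-1})$, and let $|\bx|$ be the number of vertices of
$x_j$. For a diagram $F$ on $V$ we define
\[ F_\bx=\nabla_{B_j}\cdots\nabla_{B_1}F. \]
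This is a diagram on $V-V(x_j)$. Composing the maps \eqref{eq-proj}, we
get a natural chain map of degree $-j$,
\[ \pi_\bx:F_\bx(U)\longrightarrow F(U). \]

\begin{lemma}\label{lem-flags}
Let $F$ be a diagram on $V$ with $\dim HF(U)\leq b$ for all $U$. If
$p\geq0$, $\epsilon>0$ and $p+\epsilon\leq1$, then
\[ \sum_{\bx}\Bigl(\frac{\epsilon}{4^j}\Bigr)^{|\bx|}
\rho_{F_\bx}(p,p+\epsilon)\leq 2^jb, \]
where the sum runs over all flags of length $j$.
\end{lemma}

{\bf Proof.} We use induction on $j$, the case $j=0$ being the assumption
on $F$. Fix a flag $\bx'$ of length $j-1$. By Lemma~\ref{lem-cells}(c),
the sets $B_j$ belonging to its extensions $\bx$ are nonempty and
pairwise disjoint. Apply Lemma~\ref{lem-sampling} to $F_{\bx'}$ with
$\epsilon/4$ in place of $\epsilon$. Since $|\bx|=|\bx'|+|B_j|$ and
$\epsilon/4^j\leq\epsilon/4$, the extensions of $\bx'$ contribute at most
\[ \Bigl(\frac{\epsilon/4}{4^{j-1}}\Bigr)^{|\bx'|}
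\Bigl(\rho_{F_{\bx'}}\bigl(p,p+\tfrac{\epsilon}{4}\bigr)+
\rho_{F_{\bx'}}\bigl(p+\tfrac{3\epsilon}{4},p+\epsilon\bigr)\Bigr). \]
Now sum over $\bx'$ and apply the induction assumption to each of the two
terms. \qed

The chain complexes $C(U)$ form a diagram $C$ on $V$. Its derivatives
along a flag can be computed, and the answer does not depend on the
shape of the cells.

\begin{lemma}\label{lem-seed}
For every flag $\bx$ of length $j$ there is a cycle in $C_\bx(\emptyset)$
of degree $j-1$ whose image under $\pi_\bx$ is the empty cell $e$.
\end{lemma}

{\bf Proof.} For a cell $x$ and $U\subset V-V(x)$, let $C^x(U)$ be the
quotient of $C(U\cup V(x))$ by the cells that do not contain $x$. By
Lemma~\ref{lem-cells}(b) we have, for $U\subset V-V(x_i)$, a natural exact
sequence
\[ 0\longrightarrow C^{x_{i-1}}(U)\longrightarrow C^{x_{i-1}}(U\cup B_i)
\longrightarrow C^{x_i}(U)\longrightarrow0. \]
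It gives a natural quasi-isomorphism $\nabla_{B_i}C^{x_{i-1}}\to
C^{x_i}$. Write $C_{(i)}=\nabla_{B_i}\cdots\nabla_{B_1}C$. Derivatives
preserve natural quasi-isomorphisms, so by induction there is a natural
quasi-isomorphism $C_{(i)}\to C^{x_i}$.

The kernel of the projection $C_{(i)}(\emptyset)\to C_{(i-1)}(\emptyset)$
is $C_{(i-1)}(B_i)$, which has the homology of $C^{x_{i-1}}(B_i)$. By
Lemma~\ref{lem-cells}(a), the last complex is spanned by the two cells
$x_i$ and $x_{i-1}$, so it is acyclic. Each projection therefore induces
an isomorphism in homology, and so does their composition $\pi_\bx$. It
remains to note that $C(\emptyset)$ is spanned by $e$. \qed

\section{Proof of the main theorem}

We first construct the minors.

\begin{theorem}\label{thm-minor}
Let $K$ be a polyhedral complex, let $t>k\geq1$, and put
\[ m=\sum_{i=1}^{k+1}\binom{t}{i},\qquad b=1+f_0+\cdots+f_{k-1}. \]
If $K$ has no $(k,t)$-minor, then
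\[ \sum_{\dim\sigma=k}\bigl(4^{k+1}m\bigr)^{-|V(\sigma)|}\leq
2^{k+1}mb. \]
\end{theorem}

{\bf Proof.} We may assume that $K$ has dimension $k$. Let $E(U)$ be the
quotient of $C(U)$ by its subspace of $k$-cycles. This defines a diagram
$E$ on $V$. The complex $E(U)$ agrees with $C(U)$ in degrees less than
$k$ and has no homology in degree $k$, hence $\dim HE(U)\leq b$.

Let $\cS$ be the set of nonempty subsets of $\{1,\ldots,t\}$ with at most
$k+1$ elements, so that $|\cS|=m$. For $S\in\cS$ put
$p_S=(2^{|S|}-2)/m$. Suppose that the inequality of the theorem fails.
We apply Lemma~\ref{lem-flags} to $E$ with $j=k+1$, $\epsilon=1/m$ and
$p=p_S$, and sum over $S$. Every $k$-cell is the last member of some
flag. So there is a flag $\bx$, ending in a $k$-cell $\sigma$, for which
\begin{equation}\label{eq-good}
\sum_{S\in\cS}\rho_{E_\bx}\bigl(p_S,p_S+\tfrac1m\bigr)<1.
\end{equation}

Color the vertices in $V-V(\sigma)$ independently and uniformly with the
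elements of $\cS$. Let $U_S$ be the set of vertices whose color is a
subset of $S$, and let $U_S'$ be the set of those whose color is a proper
subset of $S$. We also put $U_\emptyset=\emptyset$. A vertex lies in
$U_S'$ with probability $p_S$, and in $U_S-U'_S$ with probability $1/m$.
Hence the left hand side of \eqref{eq-good} is the expected sum of the
ranks of the maps
\begin{equation}\label{eq-zero}
HE_\bx(U_S')\longrightarrow HE_\bx(U_S),\qquad S\in\cS.
\end{equation}
Ranks are integers, so we can fix a coloring for which all these maps
are zero.

We now construct chains $\psi(S)\in E_\bx(U_S)$ of degree $k+|S|$ with
\[ \partial\psi(S)=\sum_{i\in S}\psi(S-i). \]
Here the chains on the right are moved to $E_\bx(U_S)$ by the maps of the
diagram. Let $\psi(\emptyset)$ be the image in $E_\bx(\emptyset)$ of the
cycle from Lemma~\ref{lem-seed}. Suppose that $\psi$ is defined on the
proper subsets of $S$. Since $U_{S-i}\subset U'_S$, the sum $\sum_{i\in
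S}\psi(S-i)$ is defined in $E_\bx(U_S')$. It is a cycle: for $|S|=1$ this
holds by the choice of $\psi(\emptyset)$, and otherwise every term of its
boundary occurs twice. As the map \eqref{eq-zero} is zero, this cycle
becomes a boundary in $E_\bx(U_S)$, which gives $\psi(S)$.

The chain $\pi_\bx\psi(S)\in E(U_S)$ has degree $|S|-1$. Let $\phi(S)$ be
a lift of it to $C(U_S)$. There is a choice only when $|S|=k+1$, and it
does not affect the boundary. Since $\pi_\bx$ is a natural chain map, we
have $\phi(\emptyset)=e$ and $\partial\phi(S)=\sum_{i\in S}\phi(S-i)$.

Finally, if $S$ and $S'$ are disjoint, then no color is a subset of both,
so $U_S\cap U_{S'}=\emptyset$. Cells without a common vertex are
disjoint. Thus $\phi$ is a $(k,t)$-minor, contrary to the assumption.
\qed

\medskip
{\bf Proof of Theorem~\ref{thm-top}.} Replace $K$ by the subcomplex
formed by the $k$-cells with at most $s$ vertices and their faces. We may
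assume that there is such a cell, so $s\geq k+1$. Every cell of dimension
less than $k$ now lies in a $(k-1)$-cell. By Lemma~\ref{lem-cells}(a) a
cell has at most $2^s$ faces, hence $b\leq 2^sf_{k-1}$.

By Lemma~\ref{lem-vk}, Theorem~\ref{thm-minor} applies with $t=2k+3$. In
this case $m=4^{k+1}-1$, and we get
\[ f_k\leq 16^{(k+1)s}\cdot 8^{k+1}\cdot 2^sf_{k-1}\leq
16^{(k+2)s}f_{k-1}. \]
\qed

\medskip
{\bf Proof of Corollary~\ref{cor-sphere}.} Call a $2$-cell {\em short} if
it has at most $10$ edges. The $2$-skeleton misses a point of the sphere,
so it embeds in $\RR^4$. By Theorem~\ref{thm-top} there are at most
$cf_1$ short cells, where $c=16^{40}$.

For an edge $a$, consider the graph whose vertices are the $2$-cells
containing $a$ and whose edges are the $3$-cells containing $a$. Each
such $3$-cell joins its two facets through $a$. The graph is drawn in the
link of an edge of the barycentric subdivision. This link is a
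$2$-dimensional homology sphere, hence a sphere. The graph has no
multiple edges, because two $3$-cells cannot share two facets. So if
$n_a$ short cells contain $a$, then they span at most $3n_a$ edges of the
graph.

The boundary of a $3$-cell is combinatorially that of a convex
$3$-polytope, by Steinitz's theorem. By Kotzig's theorem \cite{Ko}, every
convex $3$-polytope has two adjacent facets whose numbers of edges add up
to at most $13$. Both of them are short. Therefore
\[ f_3\leq\sum_a 3n_a\leq 30cf_1. \]
The other face numbers are bounded by $f_0\leq f_1$, by $f_4\leq f_3$,
and by Euler's relation, which gives $f_2\leq f_1+f_3$. \qed

\end{document}
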